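# Maximum Lyapunov exponent of a large system of gravitating material points

Claude

*Autonomous unpublished manuscript*

The growth of small perturbations in a homogeneous system of $N$ equal, unsoftened point masses is studied in the approximation of independent impulsive encounters. The perturbations of all the stars are followed together. It is proved that in this model the maximum Lyapunov exponent satisfies

$$\lambda_N^2=2\pi G\rho\,\big[\mu\ln N+O(\ln\ln N)\big],$$

where $\rho$ is the mass density. Thus neither of the laws $\ln N$ and $\ln\ln N$, between which simulations have been trying to decide, is the asymptotic law of the model.

The number $\mu$ is determined exactly by the directions of the relative velocities. It does not change when all the velocities are rescaled, and it always lies between $2/(\pi\ln2)$ and $1/\ln2$. For equal speeds and random directions, $\lambda_N/\sqrt{G\rho\ln N}$ tends to a constant between 2.64 and 2.75.

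The same rate gives the amplification over a finite time, up to a factor bounded in probability.

# Introduction

Neighbouring trajectories of a star cluster separate exponentially. The rate of separation limits the time over which the motion of individual stars can be predicted or computed.

Melkikh, Melkikh and Kozhevnikov [1] integrated the motion of 400 material points placed in a cube, with equal speeds and random directions. They found a maximum Lyapunov exponent of about $10^{-5}\,\mathrm{yr}^{-1}$, which changed little with the ratio of kinetic to potential energy. A calculation at one value of $N$ cannot show what sets this number or how it behaves in larger systems.

The aims of this article are

- to find the dependence of the exponent on $N$ in the encounter model, with the exact coefficient and an error that vanishes as $N\to\infty$;
- to show that this rate governs finite times as well as the infinite-time limit;
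- to determine how much the exponent can depend on the velocities of the stars.

The results are theorems about the model of Section 2. Its replacement of the true encounters by independent impulses is a physical approximation, which is not derived here from Newton's equations.

# 1. Divergence of trajectories in systems with gravity

The instability was discovered by Miller [2]. Gurzadyan and Savvidy [3] estimated its rate per crossing time as $N^{-1/3}$, whereas Kandrup and Smith [4] found numerically that the rate does not fall with $N$.

The closest earlier theory is that of Goodman, Heggie and Hut [5]. They treated the growth as the result of successive impulsive encounters, and we take this description from them. An approximate argument about the passage of errors from star to star led them to a rate proportional to $\ln\ln N$.

Hemsendorf and Merritt [6] integrated the variational equations up to $N=131072$. They saw a clear increase, which could be fitted by either $\ln N$ or $\ln\ln N$. Portegies Zwart et al. [7] favoured $\ln\ln N$. In softened galaxy models the rate decreases with $N$ at fixed softening length [8].

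Three ideas from other problems are relevant here. For a dilute gas, van Zon, van Beijeren and Dellago [9] obtained the exponent by following the spread of logarithmic amplitudes among the particles. Lazarovici and Pickl [10] weighted positions against velocities by $\sqrt{\ln N}$ to bound the growth of errors from above for a force with a cutoff. Finally, we read the exponent from the generator applied to a logarithm, as in Khasminskii's method [11].

# 2. Setting of the problem

## 2.1. The encounter model

Consider $N$ stars of mass $m$ in a volume $\Omega$, so that $\rho=Nm/\Omega$. Their unperturbed velocities $v_i$ are distinct and are kept fixed, since the relaxation time is much longer than the time of divergence. Let $n_{ij}$ be the unit vector along $v_i-v_j$, and let $P_{ij}$ be the orthogonal projection onto the plane perpendicular to it.

The perturbations of position and velocity are $z_i=(q_i,p_i)$. We write $q_{ij}=q_i-q_j$ and $p_{ij}=p_i-p_j$. Between encounters, $\dot q_i=p_i$ and $\dot p_i=0$.

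A star $j$ passing $i$ with relative speed $u$ and impact vector $b$ gives it the velocity $2Gm\,b/(u|b|^2)$. The perturbation changes $b$ by $-P_{ij}q_{ij}$. Differentiation gives

$$\Delta p_i=-\Delta p_j=\kappa\,(2\hat b\hat b^{T}-P_{ij})\,q_{ij},\qquad \kappa=\frac{2Gm}{u|b|^2}.$$

The matrix in brackets acts as a reflection of the plane perpendicular to $n_{ij}$, and $\hat b$ is uniformly distributed in that plane. Therefore

$$\Delta p_i=-\Delta p_j=\kappa\,\sigma_{ij}\,\mathbf e,\qquad \sigma_{ij}=|P_{ij}q_{ij}|,\tag{2.1}$$

where $\mathbf e$ is uniform on the unit circle of the plane.

A given pair has encounters stronger than $\kappa$ at the rate $\pi|b|^2u/\Omega=2\pi G\rho/(N\kappa)$. The relative speed has cancelled.

We choose the unit of time so that $2\pi G\rho=1$ and put $L=\ln N$. The model is now as follows. Each pair receives the kicks (2.1) at the points of its own independent Poisson process, with intensity

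$$\frac1N\,\frac{d\kappa}{\kappa^2}\,dt,\qquad \kappa_-\le\kappa\le\kappa_+ .\tag{2.2}$$

We make two assumptions, with a fixed constant $K_0$.

**(A1)** The numbers $N\kappa_-$ and $\kappa_+/N$ lie in $[1/K_0,K_0]$.

**(A2)** For every star $i$, unit vector $\xi$ and $\varepsilon\ge1/L$, at most $K_0\varepsilon N$ stars $l$ satisfy $|P_{il}\xi|<\varepsilon$.

Condition (A1) expresses the usual limits on $|b|$, namely the size of the system and the distance $Gm/u^2$ of strong deflection. If $Q$ is the ratio of kinetic to absolute potential energy, these give $\kappa_-\sim Q^{-1/2}/N$ and $\kappa_+\sim Q^{3/2}N$.

Condition (A2) says that the relative velocities do not crowd along one line. It holds with probability tending to one for independent velocities uniform on a sphere or in a ball. Indeed, given $v_i$, the directions $n_{il}$ are then independent with bounded density. The Vapnik–Chervonenkis inequality for spherical caps and a union bound over $i$ give the claim.

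By the Furstenberg–Kesten theorem [12], the norm of the solution operator has an almost sure, non-random exponential growth rate. This is the maximum Lyapunov exponent $\lambda_N$.

Perturbations of the form $q_i=a+\alpha v_i$, $p_i=a'+\alpha'v_i$ receive no kicks, and we call them neutral. Other perturbations are measured by

$$\|z\|=\frac1N\sum_{i<j}\Big(\sqrt L\,|P_{ij}q_{ij}|+|P_{ij}p_{ij}|\Big).$$

Lemma 1 below shows that this is equivalent, uniformly in $N$, to the distance from the neutral perturbations in the norm $\sum_i(\sqrt L|q_i|+|p_i|)$.

## 2.2. The result

Let $\varphi_{ijl}$ be the angle between $n_{ij}$ and $n_{il}$. Averaging over $\mathbf e\perp n_{ij}$ gives

$$\theta_{ijl}=\mathbb E|P_{il}\mathbf e|=\frac2\pi\int_0^{\pi/2}\sqrt{1-\sin^2\varphi_{ijl}\cos^2s}\;ds\in\Big[\frac2\pi,1\Big].$$

On arrays $(x_{ij})_{i\ne j}$ define two nonnegative matrices,

$$(Tx)_{ij}=\frac1{N-1}\sum_{l\ne i}\theta_{ijl}\,x_{il},\qquad (Jx)_{ij}=x_{ji}.$$

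Define $\mu>0$ by the equation

$$\text{spectral radius of }J\big(e^{T/\mu}-I\big)=1.\tag{2.3}$$

The entries of $(e^{tT}-I)/t$ are nondecreasing in $t$, and the row sums of $J(e^{tT}-I)$ lie between $e^{2t/\pi}-1$ and $e^t-1$. Hence (2.3) has exactly one solution, and

$$\frac{2}{\pi\ln2}\le\mu\le\frac1{\ln2}.\tag{2.4}$$

**Theorem.** *Assume (A1) and (A2), and put $\lambda=\sqrt{\mu L}$ and $\delta=(\ln L)/\sqrt L$. There are $N_0$ and $C$, depending only on $K_0$, such that for $N\ge N_0$:*

*(a) $|\lambda_N-\lambda|\le C\delta$;*

*(b) for every fixed initial perturbation that is not neutral, and every $t\ge0$,*

$$\left(\mathbb E\left|\ln\frac{\|z(t)\|}{\|z(0)\|}-\lambda t\right|^2\right)^{1/2}\le C(1+\delta t).$$

Squaring in (a) and restoring the units gives the formula of the abstract.

Informally, the square root arises as follows. By (2.2), every logarithmic interval of $\kappa$ transfers the same total amplitude. A kick smaller than the amplitude of its recipient averages out, and a kick larger than the amplitude of the whole system is too rare to matter. These two limits differ by a factor $N$ for a typical star. So $\ln N$ intervals act together in an equation of second order in time.

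For the proof we construct a function $F(z)$, comparable to $\|z\|$, whose logarithm has mean growth rate $\lambda+O(\delta)$ in every state. Below, $N$ is large, and the positive constants $c$, $C$ and those implied by $O$ and $\asymp$ depend only on $K_0$.

# 3. Construction of a measure of the perturbation

## 3.1. Removal of the neutral perturbations

The first lemma is a discrete analogue of Korn's inequality.

**Lemma 1.** *For any vectors $\xi_1,\dots,\xi_N$ there are $a\in\mathbb R^3$ and $\alpha\in\mathbb R$ such that*

$$\sum_i|\xi_i-a-\alpha v_i|\le\frac CN\sum_{i<j}|P_{ij}(\xi_i-\xi_j)|.$$

*Proof.* Put $d_{ij}=|P_{ij}(\xi_i-\xi_j)|$, $d_{ii}=0$, $\bar d=N^{-2}\sum_{i,j}d_{ij}$ and $\varepsilon=1/(20K_0)$. Call $i$ good for a pair $(k,l)$ if $i\ne k,l$ and $|P_{il}n_{ik}|\ge\varepsilon$.

For a uniformly random pair, the mean fraction of indices that are not good is at most $1/16$ by (A2). The mean of $d_{kl}+N^{-1}\sum_i(d_{ik}+d_{il})$ is at most $4\bar d$. By Markov's inequality we can fix a pair for which at least $3N/4$ indices are good and this sum is at most $16\bar d$.

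Subtracting $a+\alpha v_i$ does not change the $d_{ij}$. We may therefore assume $\xi_k=0$ and $\xi_l\perp n_{kl}$, so that $|\xi_l|=d_{kl}$. For good $i$,

$$|\xi_i|\le C\big(|P_{ik}\xi_i|+|P_{il}\xi_i|\big)\le C(d_{ik}+d_{il}+d_{kl}).$$

Thus $\sum_{i\text{ good}}|\xi_i|\le CN\bar d$.

For any $j$, (A2) leaves at least $N/2$ good indices $i$ with $|P_{ij}\xi_j|\ge\varepsilon|\xi_j|$. For these, $\varepsilon|\xi_j|\le d_{ij}+|\xi_i|$. Average over them and sum over $j$. ∎

## 3.2. A norm adapted to free flight

For $z=(q,p)\in\mathbb R^6$ and $f\ge0$ put

$$V_f(z)=\int_0^\infty e^{-s}\sqrt{|\lambda q+sp|^2+f^2}\;ds,\qquad V=V_0 .$$

The function $V$ is a norm, with $V\asymp\lambda|q|+|p|$ and $V(0,p)=|p|$. Also $\max(V,f)\le V_f\le V+f$. The function $V_f$ is 1-Lipschitz in $f$, and in $z$ with respect to $V$.

Free flight shifts the argument $s$ of the square root by $\lambda t$. Hence, at fixed $f$,

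$$\frac{dV_f}{dt}=\lambda V_f-\lambda\sqrt{\lambda^2|q|^2+f^2}.\tag{3.1}$$

**Lemma 2.** *If $f>0$ and $|\eta|\le r$, then*

$$0\le\tfrac12\big[V_f(q,p+\eta)+V_f(q,p-\eta)\big]-V_f(q,p)\le C\min\big(r,\;r^{3/2}V_f(q,p)^{-1/2}\big).$$

*Proof.* The lower bound is convexity, and the bound by $r$ is the Lipschitz property.

Let $g(s)$ be the square root in the definition of $V_f(q,p)$. The corresponding difference of square roots is at most

$$\sqrt{g^2+s^2r^2}-g\le(sr)^{3/2}g^{-1/2}.$$

We have $g\ge f$ and $g\ge|a-sb|$, where $a=\lambda|q|$ and $b=|p|$. If $b>0$ and $s_0=a/b$, then

$$\frac{a+b}{|a-sb|}=\frac{1+s_0}{|s-s_0|}\le1+\frac{1+s}{|s-s_0|}.$$

The square root of the last expression has a bounded integral against $s^{3/2}e^{-s}ds$, uniformly in $s_0$. So $\int e^{-s}s^{3/2}g^{-1/2}ds\le C\max(a+b,f)^{-1/2}$, which also holds for $b=0$. Finally, $V_f\le2\max(a+b,f)$. ∎

## 3.3. Weights

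**Lemma 3.** *There are functions $h_{ij}$ on $[0,1]$ with $h_{ij}(0)=0$, $c\le h'_{ij}\le C$ and*

$$\mu\,h_{ij}'(y)=\frac1{N-1}\sum_{l\ne i}\theta_{ijl}\big[h_{il}(y)+h_{li}(1)\big].\tag{3.2}$$

*Proof.* By (2.3) and the Perron–Frobenius theorem there is a nonzero array $\beta\ge0$ with $J(e^{T/\mu}-I)\beta=\beta$. Put $h(y)=(e^{yT/\mu}-I)\beta$. Then $Jh(1)=\beta$ and $\mu h'=T(h+\beta)$, which is (3.2).

Let $\bar\beta_i$ be the mean of $\beta_{il}$ over $l$, and normalize so that $\sum_i\bar\beta_i=N$. For $k\ge1$ we have $(2/\pi)^k\bar\beta_i\le(T^k\beta)_{ij}\le\bar\beta_i$. Hence $h'_{ij}\asymp\bar\beta_i$, and $\beta_{ij}=h_{ji}(1)\asymp\bar\beta_j$.

Averaging over $j$ gives $\bar\beta_i\asymp(N-\bar\beta_i)/(N-1)$. This implies first $\bar\beta_i\le C$ and then $\bar\beta_i\ge c$. ∎

## 3.4. The function $F$

Put $z_{ij}^\perp=(P_{ij}q_{ij},P_{ij}p_{ij})$. The amplitudes of a pair, of a star and of the system are

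$$W_{ij}=V(z_{ij}^\perp),\qquad w_i=\frac1N\sum_{l\ne i}W_{il},\qquad A=\frac12\sum_iw_i\asymp\|z\|.$$

The dynamics is invertible and preserves the neutral subspace. So $A$ stays positive if it is positive initially.

The level of a star is

$$y_i=\frac1L\ln\frac A{\bar w_i}\in[0,1],\qquad \bar w_i=\max(w_i,A/N).$$

A star at level 0 carries the whole perturbation, and a star at level 1 carries at most about the average share. With $f=A/(NL)$ define

$$\widetilde W_{ij}=V_f(z_{ij}^\perp),\qquad H_{ij}=h_{ij}(y_i)+h_{ji}(y_j),\qquad F=\frac1N\sum_{i<j}\widetilde W_{ij}H_{ij}.$$

The function $F$ is homogeneous of degree one, so we may normalize $A=1$ in any estimate at a single instant. We write $\ln_+x=\max(\ln x,0)$.

**Lemma 4.** *Let $A=1$. Then*

*(i) $F\asymp1$, $\;W_{ij}\le C$, $\;\sigma_{ij}\le C/\lambda$ and $N^{-1}\sum_{i<j}\sigma_{ij}\le C/\lambda$;*

*(ii) $N^{-1}\sum_l(1-y_l)\le2/L$;*

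*(iii) $N^{-1}\sum_{l\ne i}\ln_+(\bar w_i/\widetilde W_{il})\le C\ln L$ for every $i$.*

*Proof.* Apply Lemma 1 to the $q_i$ and to the $p_i$. After subtraction of a neutral perturbation, which changes none of the quantities above, we have $\sum_kV(z_k)\le C$.

(i) We have $W_{ij}\le V(z_i)+V(z_j)\le C$ and $\lambda\sigma_{ij}\le CW_{ij}$. Also $F\le C(1+Nf)\le C$. At most $2\sqrt N$ stars have level below $1/2$, and pairs of two such stars contribute $O(N^{-1/2})$ to $A$. All other pairs have $H_{ij}\ge c$, so $F\ge c$.

(ii) Use $L(1-y_l)=\ln_+(Nw_l)\le Nw_l$.

(iii) If $\bar w_i\le L^3/N$, every ratio is at most $\bar w_i/f\le L^4$.

Otherwise $V(z_i)\ge w_i-C/N\ge w_i/2$. Apply (A2) with $\varepsilon=1/L$ to the longer of $\lambda q_i$ and $p_i$, and apply Markov's inequality to the numbers $V(z_l)$. For all but $CN/L$ indices $l$ we obtain

$$W_{il}\ge V(P_{il}q_i,P_{il}p_i)-V(z_l)\ge\frac{cw_i}L-\frac LN\ge\frac{cw_i}{2L}.$$

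Each remaining term is at most $\ln(NL)\le2L$, so together they contribute $O(1)$ to the average. ∎

# 4. Growth of the perturbation

## 4.1. Encounters of one pair

Let $A=1$ and fix a pair $i,j$ with $\sigma=\sigma_{ij}>0$. Consider the kick $\Delta p_i=-\Delta p_j=r\mathbf e$, where $r=\kappa\sigma$. A superscript $+$ denotes a value after the kick. Put $X=\ln(F^+/F)$.

**Lemma 5.** *With $\mathbb E$ the average over $\mathbf e$,*

$$\int_{\sigma\kappa_-}^{\sigma\kappa_+}\mathbb EX\,\frac{dr}{r^2}=\frac{\mu LH_{ij}}F+O\Big(\ln L+\ln_+\frac1{N\sigma}\Big),\qquad\int_{\sigma\kappa_-}^{\sigma\kappa_+}\mathbb EX^2\,\frac{dr}{r^2}\le C.$$

*Proof.* The kick changes $W_{il}$ and $W_{jl}$ by at most $r$, and $W_{ij}$ by at most $2r$. It leaves the other pairs unchanged. Thus

$$|\Delta A|\le2r,\qquad|\Delta w_i|,|\Delta w_j|\le r,\qquad|\Delta w_l|\le2r/N\quad(l\ne i,j).$$

By (A1), the interval of integration has logarithmic length $2L+O(1)$. So an error $O(r/L)$ in $X$ contributes $O(1)$ to the first integral.

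*1) Kicks with $r>1/4$.* Lemma 4(i), applied before and after the kick, gives $|X|\le C+|\ln A^+|$ and

$$c\,\big|2r-|P_{ij}p_{ij}|\big|\le cW_{ij}^+\le A^+\le1+2r,$$

with possibly different constants $c$. Here $|P_{ij}p_{ij}|\le C$. The logarithmic singularity is square integrable, so these kicks contribute $O(1)$ to both integrals.

*2) Decomposition for $r\le1/4$.* Now $1/2\le A^+\le3/2$, and $\Delta y_l=O(r/L)$ for $l\ne i,j$. If $r\le\bar w_i/4$, then $\Delta y_i=O(r/(L\bar w_i))$. In all cases $|\Delta y_i|\le1$. The same holds for $j$. Write

$$\Delta F=\frac1N\sum_{k<l}(\Delta\widetilde W_{kl})\,H_{kl}^+ +\frac1N\sum_k\sum_{l\ne k}\widetilde W_{kl}\,\big[h_{kl}(y_k^+)-h_{kl}(y_k)\big].$$

Since $N^{-1}\sum_l\widetilde W_{kl}\le2\bar w_k$ and $\sum_k\bar w_k\le3$, the second sum is

$$O\big(r/L+\bar w_i|\Delta y_i|+\bar w_j|\Delta y_j|\big).$$

In the first sum, the change of $f$ contributes $O(Nfr)=O(r/L)$ in total, and the pair $\{i,j\}$ contributes $O(r/N)$. Replacing $y_l^+$ by $y_l$ for $l\ne i,j$ costs $O(r/L)$. Therefore $\Delta F=D_i+D_j+O(r/L)$, where

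$$D_i=\frac1N\sum_{l\ne i,j}\Big[V_f\big(z_{il}^\perp+(0,rP_{il}\mathbf e)\big)-\widetilde W_{il}\Big]\Big[h_{il}(y_i^+)+h_{li}(y_l)\Big]+O(\bar w_i|\Delta y_i|).\tag{4.1}$$

The term $D_j$ is the same with $j$ and $-\mathbf e$ in place of $i$ and $\mathbf e$.

In particular $D_i$ and $D_j$ are $O(r)$, so $X=\Delta F/F+O(r^2)$. This proves the second assertion. The term $O(r^2)$ contributes $O(1)$ to the first integral, and it remains to integrate $\mathbb ED_i$ and $\mathbb ED_j$.

*3) Kicks with $r\le\bar w_i/4$.* The last term of (4.1) is $O(r/L)$, and so is the cost of replacing $y_i^+$ by $y_i$. Average over $\pm\mathbf e$ and use Lemma 2. Since

$$\int_0^{\bar w_i}\min\big(r,\;r^{3/2}\widetilde W_{il}^{-1/2}\big)\frac{dr}{r^2}\le2+\ln_+\frac{\bar w_i}{\widetilde W_{il}},$$

Lemma 4(iii) bounds the contribution of this range by $C\ln L$.

*4) Kicks with $\bar w_i/4<r\le1/4$.* The first bracket in (4.1) equals $r|P_{il}\mathbf e|+O(\widetilde W_{il})$. Hence

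$$D_i=\frac rN\sum_{l\ne i,j}|P_{il}\mathbf e|\,\big[h_{il}(y_i^+)+h_{li}(y_l)\big]+O(\bar w_i).$$

The error contributes at most $C\bar w_i\int_{\bar w_i/4}^\infty r^{-2}dr=O(1)$.

In the same way, $w_i^+=rN^{-1}\sum_{l\ne i}|P_{il}\mathbf e|+O(\bar w_i)$. By (A2), the coefficient of $r$ lies in $[c,1]$. So there is a constant $C_1\ge1$ such that for $r\ge C_1\bar w_i$ we have $\bar w_i^+\asymp r$, and hence

$$y_i^+=y(r)+O(1/L),\qquad y(r)=L^{-1}\ln(1/r).$$

The range $\bar w_i/4<r<C_1\bar w_i$ contributes $O(1)$, because $D_i=O(r)$.

In the remaining range, Lemma 4(ii) allows us to replace $y_l$ by 1 at the cost $O(r/L)$. Averaging over $\mathbf e$ turns $|P_{il}\mathbf e|$ into $\theta_{ijl}$, and (3.2) gives

$$\mathbb ED_i=r\,\mu\,h_{ij}'(y(r))+O(r/L+\bar w_i).$$

Now

$$\int_{C_1\bar w_i}^{1/4}\mu\,h_{ij}'(y(r))\,\frac{dr}r=\mu L\,h_{ij}(y_i)+O(1).$$

If this interval is empty, then $y_i=O(1/L)$ and the formula holds with the left side read as zero.

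Finally, $\sigma\kappa_-\le C/N\le C\bar w_i$ and $\sigma\kappa_+\ge N\sigma/K_0$. So the cutoffs remove from this interval a part of logarithmic length at most $C+\ln_+(1/(N\sigma))$.

Adding the corresponding term $\mu L\,h_{ji}(y_j)$ from $D_j$ completes the proof. ∎

## 4.2. Proof of the theorem

Between encounters, (3.1) with $f=0$ gives $|\dot W_{ij}|\le C\lambda W_{ij}$. Hence, for almost every time, $|\dot y_i|\le C\lambda/L$ and $|\dot f|\le C\lambda f$. A second use of (3.1) gives

$$\frac{d\widetilde W_{ij}}{dt}=\lambda\widetilde W_{ij}-\lambda^2\sigma_{ij}+O(\lambda f).$$

At an instant where $A=1$, it follows that

$$\frac{d\ln F}{dt}=\lambda-\frac{\lambda^2}{NF}\sum_{i<j}\sigma_{ij}H_{ij}+O(\lambda/L).\tag{4.2}$$

In terms of $r=\kappa\sigma_{ij}$, the intensity (2.2) is $N^{-1}\sigma_{ij}\,r^{-2}dr\,dt$. By Lemma 5, the encounters add to the mean rate of change of $\ln F$ the amount

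$$\frac{\mu L}{NF}\sum_{i<j}\sigma_{ij}H_{ij}+O\Big(\frac1N\sum_{i<j}\sigma_{ij}\Big[\ln L+\ln_+\frac1{N\sigma_{ij}}\Big]\Big).\tag{4.3}$$

Apply the inequality $x\ln_+(1/x)\le x\ln L+1/L$ with $x=N\sigma_{ij}$, and then Lemma 4(i). The error in (4.3) is thus $O((\ln L)/\lambda)=O(\delta)$.

Since $\lambda^2=\mu L$, the main sums in (4.2) and (4.3) cancel. Compensating the Poisson jumps, we obtain

$$\ln F(t)-\ln F(0)=\lambda t+O(\delta t)+M_t,\tag{4.4}$$

where the bound on the term $O(\delta t)$ is deterministic and $M_t$ is a martingale. By Lemma 5 and Lemma 4(i), its predictable quadratic variation grows at a rate at most $C/\lambda$.

Thus $\mathbb EM_t^2\le Ct/\lambda$. Because $F\asymp\|z\|$ and $\sqrt{t/\lambda}\le1+t/\lambda$, equation (4.4) proves (b).

Also $M_t/t\to0$ almost surely. The kicks are equal and opposite and are perpendicular to $v_i-v_j$. They therefore preserve the orthogonal complement of the neutral subspace, and so does free flight. On this complement $\|\cdot\|$ is a norm, and (4.4) applies to each vector of a basis. Neutral perturbations grow at most linearly. This proves (a). ∎

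A smooth isotropic tidal acceleration $-\omega^2q_i$ with $|\omega^2|\le K_0$, such as that inside a uniform sphere, may be added to the model. It changes $d\widetilde W_{ij}/dt$ by $O(\sigma_{ij})$, and hence (4.2) by $O(1/\lambda)$. Neutral perturbations then grow at a bounded rate, so the theorem is unchanged.

# 5. The exponent for different initial conditions

## 5.1. Arbitrary velocities

In physical units the theorem reads

$$\lambda_N=\sqrt{G\rho}\,\left[\Lambda\sqrt{\ln N}+O\!\left(\frac{\ln\ln N}{\sqrt{\ln N}}\right)\right],\qquad\Lambda=\sqrt{2\pi\mu}.\tag{5.1}$$

By (2.4), $2.40<\Lambda<3.02$ for all velocities satisfying (A2).

Multiplying all the velocities by a constant leaves every $n_{ij}$, and therefore $\mu$, unchanged. At a given density, a fixed change in the ratio of kinetic to potential energy alters only the cutoffs in (A1). Its effect on $\lambda_N$ vanishes as $N\to\infty$. This accounts, within the model, for the weak dependence on that ratio observed in [1].

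For orientation, replace $\theta_{ijl}$ by its isotropic mean $\pi/4$. Then (2.3) becomes $e^{\pi/(4\mu)}=2$, the weights are proportional to $2^y-1$, and $\Lambda=\pi/\sqrt{2\ln2}\approx2.67$.

## 5.2. Equal speeds and random directions

Let the velocities be independent and uniform on a sphere, the distribution used in [1]. Given $v_i$, the direction $n_{il}$ has a law $\nu$ that is symmetric about $v_i$, and $(n_{il}\cdot\hat v_i)^2$ is uniform on $[0,1]$.

Regard $\theta$ as a kernel $\theta(n,n')$ on $L^2(\nu)$, and let $s_*$ be its largest eigenvalue. The kernel is continuous, symmetric and strictly positive. So the corresponding eigenfunction $\psi$ is positive, continuous and unique up to a factor. By symmetry it depends only on $|n\cdot\hat v_i|$.

Since the speeds are equal, $|n_{ij}\cdot\hat v_i|=|n_{ij}\cdot\hat v_j|$. The array $x_{ij}=\psi(|n_{ij}\cdot\hat v_i|)$ therefore satisfies $Jx=x$. Hoeffding's inequality and a union bound give $(Tx)_{ij}=(s_*+O(N^{-1/4}))x_{ij}$ for all pairs, with probability tending to one.

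Since $x$ is positive, the spectral radius in (2.3) equals $e^{(s_*+o(1))/\mu}-1$. Hence $\mu\to s_*/\ln2$ in probability.

To bound $s_*$, let $n,n'$ be independent with law $\nu$, and put $k^2=1-(n\cdot n')^2$. The matrix $\mathbb E\,nn^T$ has eigenvalues $1/4,1/4,1/2$, so $\mathbb Ek^2=5/8$. Concavity of $\theta$ in $k^2$ gives $\theta\ge1-(1-2/\pi)k^2$, and the Cauchy–Schwarz inequality gives $\theta^2\le1-k^2/2$.

The Rayleigh quotient of a constant function and the Hilbert–Schmidt norm now yield

$$0.772<1-\frac58\Big(1-\frac2\pi\Big)\le s_*\le\frac{\sqrt{11}}4<0.830.$$

Table 1

| Velocities | $\mu\ln2$ | $\Lambda$ |
|---|---|---|
| Any, subject to (A2) | from $2/\pi$ to 1 | from 2.40 to 3.02 |
| Equal speeds, random directions, $N\to\infty$ | from 0.772 to 0.830 | from 2.64 to 2.75 |

For 400 stars of 2.48 solar masses in a cube of edge 5 light-years, $\sqrt{G\rho}=1.1\times10^{-6}\,\mathrm{yr}^{-1}$. The leading term of (5.1) is then about $7\times10^{-6}\,\mathrm{yr}^{-1}$. This has the order $10^{-5}$ reported in [1], and is about a third of the reciprocal of the divergence time given there.

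The comparison is only of orders of magnitude. The error term need not be small at $N=400$, and the density of that cluster changes during the run.

# Conclusion

In a homogeneous system of point masses with independent impulsive encounters, the maximum Lyapunov exponent is $\sqrt{2\pi\mu\,G\rho\ln N}$, with an error that vanishes relative to $\sqrt{G\rho}$ as $N\to\infty$. Every non-neutral perturbation grows at this rate from the start, in the sense of part (b) of the theorem.

The coefficient is fixed by equation (2.3). It is independent of the velocity scale, and the shape of the velocity distribution can move the exponent only within the interval given in Table 1.

The law suggests plotting $\lambda_N^2/(G\rho)$ against $\ln N$ in simulations of homogeneous systems, where the predicted asymptotic slope for equal speeds lies between 7.0 and 7.6. A derivation of the encounter model from Newton's equations, and the extension to inhomogeneous clusters, remain open.
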